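\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bH}{\overline H}
\newcommand{\vir}{{\rm vir}}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\eop}{\hfill$\Box$\vspace{2mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short construction of virtual Euler cycles and classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The virtual Euler class of Lu and Tian is constructed by gluing homology
classes of top degree on a subset of $X\times\R^m$. No resolution, no
triangulation and no condition on the singular set is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

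Consider the following {\bf moduli problem}: a Fredholm section $S$ of
$E\to X$ has compact zero locus $Z$, and one wants the homology class that
$Z$ would carry if $S$ were transversal to the zero section. Over a Banach
manifold it is enough to perturb $S$. Over an orbifold there may be no
transversal equivariant perturbation.

Lu and Tian \cite{LT} study four models of this problem: Banach bundles
({\bf I}), Banach orbibundles ({\bf II}), and their partially smooth, or PS,
versions ({\bf III}, {\bf IV}). Their main theorem gives a rational Euler
class in Model II, provided that the singularities of $X$ along $Z$ have
codimension at least two. We prove it without this proviso, and without
assuming $X$ separable or effective. As in \cite{LT}, $X$ is assumed to admit
smooth cut-off functions. We write $\bH_*$ for rational Borel--Moore
homology, which on compact spaces is \v Cech homology.

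\begin{theorem}\label{main}
Let $(X,E,S)$ be an oriented Banach Fredholm orbibundle of index $r$ whose
zero locus $Z$ is compact and disjoint from $\partial X$. There is a class
$[Z]^\vir\in\bH_r(Z)$, depending only on the germ of $(X,E,S)$ along $Z$,
whose image $e(E,S)\in H_r(X;\Q)$ in singular homology is represented as
follows.

Full perturbations $\sigma=(\sigma_1,\dots,\sigma_N)$ exist
(Definition~\ref{pert}). For each of them, each sufficiently small open
neighborhood $W$ of $Z$, and almost every sufficiently small parameter $t$:
\begin{description}
\item[(A)] The branches $S+\sigma_kt$ are transversal to the zero section
over $W$, and their zeros form a compact set $Z_t\subset W$.
\item[(B)] Orient their zero manifolds by continuation from $Z$. There is a
unique class $[Z_t]\in\bH_r(Z_t)$ which in sufficiently small charts
$\pi:\widetilde O\to\widetilde O/\Gamma$ equals
\begin{equation}\label{cycle}
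\frac1{N|\Gamma|}\sum_{k=1}^N\pi_*\bigl[(S+\sigma_kt)^{-1}(0)\bigr].
\end{equation}
Its image in $H_r(X;\Q)$ is $e(E,S)$.
\end{description}
For effective $X$ satisfying the hypotheses of \cite{LT}, the virtual Euler
cycles defined there are among the $[Z_t]$. Thus $e(E,S)$ is the virtual
Euler class of Lu and Tian.
\end{theorem}

Following Liu and Tian \cite{LiuT}, the proof in \cite{LT} forms fiber
products of charts, desingularizes them, and shrinks them to a system indexed
by sets of charts. It then arranges transversality along the singular strata,
triangulates the zero sets compatibly, and removes the choices by cobordisms.
All these steps are absent here. We work with germs along $Z$ in the
underlying space $X\times\R^m$, and independence of choices is a computation
in one chart. Sard's theorem enters only afterwards, in finite dimensions, to
represent the class by cycles.

The ingredients come from earlier work. Multivalued perturbations are due to
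Fukaya and Ono \cite{FO}; they were developed for Euler classes in
\cite{CMS,Mc1}. Capping a Thom class with the fundamental class of a finite
dimensional thickening is the method of Brussee \cite{Bru} and Siebert
\cite{Si}. Siebert also compares classes of top degree locally, but he needs
a global orbibundle of finite rank covering the cokernels. The existence of
enough such bundles is a separate theorem of Pardon \cite{P2} (see also
\cite{BL}), which we do not use.

The closest works are those of McDuff \cite{Mc2} and McDuff--Wehrheim
\cite{MW}. Both patch weighted branches into a \v Cech fundamental class.
McDuff caps such a class with a Thom class, as we do, after building a
branched manifold from a reduced cover and a non-proper groupoid. McDuff and
Wehrheim use a similar groupoid to obtain a finite dimensional family of
multisections, and they define the class as an inverse limit over perturbed
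zero sets. These papers, like Pardon's construction by homotopy sheaves
\cite{P1}, address more general analytic settings. What we add is the
observation that for Theorem~\ref{main} no auxiliary space, limit or chain
level structure has to be built.

{\bf A guide for the reader.} The proof of Theorem~\ref{main} consists of
\S\S\ref{s:def}--\ref{s:proof} and the two lemmas of the appendix. It uses no
result of \cite{LT}. In \S\ref{s:prop} we derive the basic properties of the
class, including the product formula left open in \cite[\S2.8]{LT}.
Section~\ref{s:ps} treats Models III and IV, under hypotheses that have to be
stated more strongly than in \cite{LT}. We do not treat the chains with
corners used there for Floer theory.

\section{The virtual Euler class of a Banach Fredholm orbibundle}

\subsection{Charts and transitions}\label{s:def}

We recall what is needed from the definitions in \cite[\S2.1]{LT}. The space
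$X$ is paracompact and Hausdorff. A {\bf chart} is a Banach bundle
$\widetilde E\to\widetilde U$ with an action of a finite group $\Gamma$,
together with identifications of $\widetilde U/\Gamma$ with an open set
$U\subset X$ and of $\widetilde E/\Gamma$ with $E|_U$. All quotient maps are
called $\pi$. The section lifts to a smooth equivariant section, again written
$S$. At its zeros the vertical differential $DS$ is Fredholm of index $r$, and
the line $\det DS$ is continuously oriented.

A {\bf transition} is a local isomorphism of chart bundles composed of group
elements, chart injections and their inverses. Transitions commute with the
projections to $E$ and preserve $S$ and its orientation. Any two lifts of
$x\in X$ are related by a transition that is equivariant for an isomorphism of
their stabilizers; we write $\Gamma_x$ for the stabilizer. A {\bf small chart}
at $x$ is a $\Gamma_x$-invariant open neighborhood $\widetilde O$ of a lift
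$\tilde x$ that is disjoint from its other translates. Then
$O=\widetilde O/\Gamma_x$ is open in $X$.

Let $\kappa$ be coordinates centered at $\tilde x$, with values in the tangent
space and with differential the identity. Bochner's average
$|\Gamma_x|^{-1}\sum_g dg(\tilde x)^{-1}\circ\kappa\circ g$ is equivariant and
has the same differential, so it is injective near $\tilde x$. Hence the
action of $g\in\Gamma_x$ near $\tilde x$ is determined by $dg(\tilde x)$. At
interior points the average linearizes the action, so ${\rm Int}\,X$ is
locally a cone and thus locally contractible. Also $X$ is metrizable, being
paracompact and locally metrizable. By Lemma~\ref{sing}, every class in
$\bH_r(C)$, with $C\subset{\rm Int}\,X$ compact, therefore has an image in
$H_r(X;\Q)$.

The next lemma is classical in finite dimensions \cite{MP}.

\begin{lemma}\label{rigid}
Two transitions defined near the same point, with values in the same chart,
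differ near that point by an element of the group of that chart.
\end{lemma}

\pf Composing one with the inverse of the other gives a transition $\phi$ from
a chart to itself. Regard it as a map of the total space near a point $v$ of
the zero section. The finitely many closed sets $\{\phi=g\}$, $g\in\Gamma$,
cover a neighborhood of $v$, so their interiors have dense union there. After
shrinking the neighborhood, only interiors whose closures contain $v$ occur.
The corresponding $g$ have the same $1$-jet at $v$ as $\phi$. By Bochner's
average on the total space, they agree with each other near $v$. So $\phi$
equals one of them on a dense subset of a neighborhood of $v$, hence on that
neighborhood, and by linearity on the fibers meeting it.\eop

\subsection{The strategy and an example}

We perturb $S$ by a multivalued section depending linearly on $t\in\R^m$, and
consider the set $\Omega\subset X\times\R^m$ of all zeros of all branches.
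However badly the branches meet, $\Omega$ has dimension at most $d=r+m$ near
$Z$. On such a space, classes of degree $d$ form a sheaf. So the weighted
fundamental classes of the branches glue, and we intersect the result with
$\{t=0\}$.

For example, let $X=\R/\{\pm1\}$, $E=\R^2/\{\pm1\}$ and $S(x)=x^3$, with
branches $x^3\pm t$. Then $\Omega$ is a line, and the zero set of each branch
maps homeomorphically onto it with weight $1/4$. The Euler number is $1/2$.
The singularity has codimension one, so this case is excluded in \cite{LT}.

\subsection{Transversality}

\begin{definition}\label{pert}
{\rm Let $V$ be an oriented vector space of finite dimension. A {\bf
perturbation} $\sigma$ with parameter space $V$ and $N\ge1$ {\bf branches}
assigns to each point of each chart an unordered $N$-tuple
$\sigma_1,\dots,\sigma_N$ of germs of smooth sections of
${\rm Hom}(V,\widetilde E)$, repetitions allowed. We require that transitions
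carry tuples to tuples, and that representatives of the tuple at a point also
represent the tuples at all nearby points.

It is {\bf full} at $z\in Z$ if every map
$DS\oplus\sigma_k:T_{\tilde z}\widetilde U\oplus V\to\widetilde E_{\tilde z}$
is onto at the lifts $\tilde z$ of $z$. It is {\bf full} if this holds on all
of $Z$. The {\bf sum} $\sigma\oplus\sigma'$ has parameter space $V\oplus V'$
and the $NN'$ branches $\sigma_k\oplus\sigma'_l$.}
\end{definition}

\begin{lemma}\label{exist}
Full perturbations exist.
\end{lemma}

\pf Given $z\in Z$, take a chart around $z$ and a neighborhood $K\subset U$ of
$z$ that is closed in $X$. Using cut-off functions, choose $V$ and a section
$s$ of ${\rm Hom}(V,\widetilde E)$ which vanishes outside $\pi^{-1}(K)$ and
maps onto ${\rm Coker}\,DS$ at each point of $\pi^{-1}(z)$.

At a point of any chart lying over $U$, choose a transition $\phi$ into
$\widetilde U$ and take the tuple $((g\phi)^*s)_{g\in\Gamma}$. By
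Lemma~\ref{rigid} it does not depend on $\phi$. Over $X\setminus K$ take
$|\Gamma|$ zero germs. The two rules agree over $U\setminus K$ and define the
perturbation {\bf generated} by $s$. It is full at all zeros near $z$. A sum
is full wherever one summand is, so finitely many such summands suffice.\eop

\subsection{Virtual Euler class and cycles}\label{s:proof}

Let $\sigma$ be full, and put $m=\dim V$ and $d=r+m$. The standard isomorphism
\[
\det{\rm Ker}(DS\oplus\sigma_k)\cong\det DS\otimes\det V
\]
(see \cite[\S A.2]{MS}) orients these kernels, continuously along the zeros
and invariantly under transitions. If $V$ is enlarged to $V\oplus V'$, the new
kernel is oriented by the old one followed by $V'$. Define
\[
\Omega=\{(\pi(y),t)\in X\times V \mid S(y)+\sigma_k(y)t=0
\hbox{ for some }k\},
\]
where $y$ runs over all charts. We identify $Z$ with $\Omega\cap\{t=0\}$.
\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{main}.}\quad
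{\bf Step 1.} {\it Local classes.} Let $z\in Z$. By the implicit function
theorem there are a small chart $\widetilde O\ni\tilde z$ and a ball
$B\subset V$ about $0$ such that each
\[
M_k=\{(y,t)\in\widetilde O\times B\mid S(y)+\sigma_k(y)t=0\}
\]
is a $d$-dimensional submanifold, closed in $\widetilde O\times B$. After
shrinking, $M_k$ lies in a coordinate disc about $(\tilde z,0)$. Orient this
disc by its tangent space ${\rm Ker}(DS\oplus\sigma_k)$ at that point. After
shrinking again, this is also the prescribed orientation at every
$(\tilde w,0)\in M_k$, and $\Gamma_z$ permutes the tuple of oriented manifolds
$M_k$.

The open set $\Omega_z=\Omega\cap(O\times B)$ of $\Omega$ equals
$(\bigcup_kM_k)/\Gamma_z$. It is locally compact, and $\dim\Omega_z\le d$ by
Lemma~\ref{sheaf}(i). The maps $\pi:M_k\to\Omega_z$ are proper, so we can set
\begin{equation}\label{local}
\mu_z=\frac1{N|\Gamma_z|}\sum_{k=1}^N\pi_*[M_k]\ \in\ \bH_d(\Omega_z).
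\end{equation}
This formula is stable under passing to smaller charts:
\begin{description}
\item[$(*)$] If $\widetilde O'\subset\widetilde O$ is a small chart at
$x\in O$, then over $O'$ the class $\mu_z$ is given by (\ref{local}) with
$\Gamma_x$ and $M_k\cap(\widetilde O'\times B)$ in place of $\Gamma_z$ and
$M_k$.
\end{description}
Indeed, the preimage of $O'$ in $\widetilde O$ consists of
$|\Gamma_z|/|\Gamma_x|$ disjoint translates of $\widetilde O'$, and they all
make the same contribution.
\vspace{1mm}

\noindent{\bf Step 2.} {\it Gluing.} The neighborhood $\bigcup_z\Omega_z$ of
$Z$ has dimension at most $d$, so $\bH_d$ is a sheaf on it by
Lemma~\ref{sheaf}. An equivariant transition between two lifts of $z$ matches
the germs of the oriented manifolds $M_k$. Hence the germ of $\mu_z$ at $z$
depends only on $\sigma$. By $(*)$, the classes $\mu_z$ and $\mu_w$ have the
same germ at each $w\in Z\cap O$. These germs thus form a section of the sheaf
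over the compact set $Z$. By (H4) of the appendix, it extends to a class $\mu$
on a neighborhood of $Z$ in $\Omega$, and any two extensions agree near $Z$.

Let $\tau_V$ denote the positive generator of $H^m_{\{0\}}(V)$, and also its
pullback by $t$. Define
\begin{equation}\label{def}
[Z]^\vir=\tau_V\cap\mu\ \in\ \bH_r(Z).
\end{equation}

\noindent{\bf Step 3.} {\it Independence of $\sigma$.} Let $\sigma'$ be
another perturbation, and let $\Omega''$, $M_{kl}$, $\mu''$ belong to
$\sigma\oplus\sigma'$. Then $\Omega=\Omega''\cap\{t'=0\}$. Since
$DS\oplus\sigma_k$ is onto, the map $t':M_{kl}\to V'$ is a submersion near
$(\tilde z,0,0)$, with oriented zero fiber $M_k$. So
$\tau_{V'}\cap[M_{kl}]=[M_k]$ there, for each of the $N'$ values of $l$. By
(\ref{local}) and the projection formula, $\tau_{V'}\cap\mu''$ and $\mu$ have
the same germ at each point of $Z$. They therefore agree near $Z$, and
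\[
\tau_{V\oplus V'}\cap\mu''=\tau_V\cap(\tau_{V'}\cap\mu'')=\tau_V\cap\mu .
\]
The left side is symmetric in $\sigma$ and $\sigma'$, because reversing the
orientation of $V\oplus V'$ changes the sign of both factors. So any two full
perturbations give the same class (\ref{def}). Since a full perturbation
restricts to any neighborhood of $Z$, the class depends only on the germ of
$(X,E,S)$.
\vspace{1mm}

\noindent{\bf Step 4.} {\it The cycles.} Shrink the $\Omega_z$ so that
$\mu=\mu_z$ on $\Omega_z$. Finitely many of them cover a compact neighborhood
$C$ of $Z$ in $\Omega$. For every sufficiently small open $W\supset Z$ there
is a ball $B$ about $0$ with $\Omega\cap(W\times B)\subset C$. The compact set
$C\setminus(W\times V)$ misses $\{t=0\}$. So after shrinking $B$ we have
$\Omega\cap(W\times B)=C\cap(X\times B)$, and the projection
$q:\Omega\cap(W\times B)\to B$ is proper.

For $t\in B$ put $Z_t=q^{-1}(t)$ and $[Z_t]=q^*\tau_t\cap\mu$, where $\tau_t$
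is the positive generator of $H^m_{\{t\}}(B)$. If $D\subset B$ is a closed
ball containing $0$ and $t$, then $\tau_0$ and $\tau_t$ have the same image in
$H^m_D(B)$. Hence $[Z]^\vir$ and $[Z_t]$ have the same image in the homology
of the compact set $q^{-1}(D)$. By Lemma~\ref{sing}, applied to
$q^{-1}(D)\to{\rm Int}\,X$, they have the same image in $H_r(X;\Q)$.

By Sard's theorem, almost every $t$ is a regular value of the finitely many
maps $M_k\to V$. For such $t$ the branches $S+\sigma_kt$ are transversal,
which proves (A). Their zero manifolds are the fibers of $M_k\to V$, and are
oriented as such. Capping (\ref{local}) with $\tau_t$ and using $(*)$ gives
(\ref{cycle}). Uniqueness in (B) follows from Lemma~\ref{sheaf}, because
$\dim Z_t\le r$.
\vspace{1mm}

\noindent{\bf Step 5.} {\it Comparison with \cite{LT}.} We only have to read
the definition in \cite[\S\S2.4, 2.6]{LT}. It starts from charts
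$(\widetilde W_i,\Gamma_i)$ and tuples $s_i$ of cut-off sections, which span
the cokernels over open sets covering $Z$. The sum $\sigma$ of the
perturbations generated by the $s_i$ is therefore full, with
$N=\prod_i|\Gamma_i|$.

A neighborhood of $Z$ is covered by sets $V_I\subset\bigcap_{i\in I}W_i$ over
which the $s_i$ with $i\notin I$ vanish. Put $\Gamma_I=\prod_{i\in I}\Gamma_i$.
Over the regular points of $V_I$, the cycle of \cite{LT} is the locally finite
chain given by $|\Gamma_I|^{-1}$ times the zero set of $S+\sum_{i\in I}s_it_i$
on the fiber product of the $\widetilde W_i$, $i\in I$. It is oriented by
continuation from $Z$.

Near a regular point this fiber product is a trivial covering with sheets
indexed by $\Gamma_I$. The sections on the sheets are our branches, each index
in $\Gamma_I$ occurring $N/|\Gamma_I|$ times in our tuple. By (\ref{cycle}),
the chain represents the restriction of $[Z_t]$ to the regular part of $Z_t$.
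The data in \cite{LT} are chosen so that the rest of $Z_t$ has dimension at
most $r-2$. By (\ref{pair}), $[Z_t]$ is the unique class extending that
chain.\eop

\subsection{Properties}\label{s:prop}

\begin{proposition}
The class $[Z]^\vir$ has the following properties.
\begin{description}
\item[(i) Normalization.] If $S$ is transversal, it is the fundamental class
of the orbifold $Z$.
\item[(ii) Localization.] Near a compact set $\Lambda\subset Z$ it can be
computed from any perturbation that is full on $\Lambda$.
\item[(iii) Restriction.] Let $Y\subset X$ be a closed cooriented suborbifold
of finite codimension, and let $u\in H^*_Y(X)$ lift to its Thom class in every
chart. Then $[Z\cap Y]^\vir=u\cap[Z]^\vir$, for the induced orientation of
$S|_Y$.
\item[(iv) Stability.] Let $Y\supset Z$ be a suborbifold and $F\subset E|_Y$ a
subbundle containing the values of $S|_Y$. Suppose that along $Z$ the
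inclusions induce isomorphisms of kernels and cokernels, preserving the
orientation. Then $(Y,F,S|_Y)$ and $(X,E,S)$ give the same class.
\item[(v) Cobordism.] Let $X$ have boundary but no corners, and allow $Z$ to
meet $\partial X$. Then $[Z\cap\partial X]^\vir$ maps to zero in
$\bH_{r-1}(Z)$. In particular $e(E,S)$ is invariant under oriented homotopies
with compact zero locus.
\item[(vi) Product.] $[Z\times Z']^\vir=[Z]^\vir\times[Z']^\vir$.
\end{description}
\end{proposition}

\pf Adding a zero summand if necessary, we take all parameter spaces of even
dimension, so that they cause no signs. For (i) take $V=0$. For (ii) apply
Steps 1--3 along $\Lambda$, with $\sigma'$ full on all of $Z$.

(iii) In Lemma~\ref{exist} take enough sections that $\sigma|_Y$ is full too.
Then each $M_k$ meets the lift of $Y\times V$ transversally, in the
corresponding manifold $M_k^Y$. As in Step 3, $u\cap\mu=\mu^Y$ near $Z\cap Y$.
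Now cap with $\tau_V$.

(iv) In Lemma~\ref{exist} choose sections that take values in $F$ along $Y$.
Then $M_k^Y\subset M_k$ are manifolds of the same dimension, so they coincide
near $(\tilde z,0)$, with the same orientation. Hence $\mu^Y=\mu$ near $Z$.

(v) Choose $\sigma$ full on both $X$ and $\partial X$, so that the $M_k$ are
manifolds with boundary. Put $\Omega^\partial=\Omega\cap(\partial X\times V)$.
Steps 1 and 2, applied to the sheaf $U\mapsto\bH_d(U\setminus\Omega^\partial)$,
give a class $\mu$. The connecting map of (\ref{pair}) sends it, up to a
universal sign, to the class $\mu^\partial$ of $\partial X$, since this is so
for each $M_k$. By exactness $\mu^\partial$ maps to zero in a neighborhood of
$Z$ in $\Omega$. Now cap with $\tau_V$. For a homotopy, apply this to
$X\times[0,1]$ and project to $X$.

(vi) Use the branches $\sigma_k\times\sigma'_l$. Their zero manifolds are
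$M_k\times M'_l$, and the weights in (\ref{local}) multiply. So the glued
class is $\mu\times\mu'$. Cap with $\tau_V\times\tau_{V'}$.\eop

\section{The virtual Euler class of a PS Banach Fredholm orbibundle}
\label{s:ps}

In a PS orbibundle \cite[\S4.1]{LT} the charts are Hausdorff spaces with
locally finitely many strata, each a separable Banach manifold. Maps are
continuous, and smooth on strata. The top stratum $X_0$ is open, and we take
it without boundary. Let $Z$ be compact. We assume given a class of {\bf
admissible} local sections, stable under transitions, such that the following
hold.
\begin{description}
\item[(P1)] At each zero of $S$, the values of the admissible sections
supported in any given neighborhood are dense in the fiber.
\item[(P2)] Let $s$ be an $m$-tuple of admissible or zero sections with
$DS\oplus s$ onto at a zero $\tilde z$. Near $(\tilde z,0)$ the zero set of
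$S+st$ is closed, locally compact, and cut out transversally in each stratum.
Its dimension is $r+m$ in the top stratum and at most $r+m-2$ in the others.
\item[(P3)] The strata carry the induced topology. The lines $\det D(S+st)$
are oriented at the zeros $(y,t)$ near $Z\times\{0\}$ with $y$ over $X_0$.
These orientations are continuous, depend only on the germ of $S+st$ at $y$,
and are preserved by transitions.
\end{description}
Conditions (P1) and (P2) express the richness and $1$-goodness of \cite{LT}.
Condition (P3) is stronger than the wording there, which allows finer
topologies on strata and asks for an orientation only over $Z\cap X_0$. Such
an orientation does not suffice. For $S(x,p)=x$ on $\R^2\times\R P^2$, with
lower stratum $\{0\}\times\R P^2$, the set $Z\cap X_0$ is empty, while the
perturbed zero locus is $\R P^2$. On the other hand, we allow isotropy on
$X_0$.

\begin{theorem}
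Under {\rm (P1)--(P3)} there is a class $[Z]^\vir\in\bH_r(Z)$, independent of
the admissible sections used. For almost every small $t$, statement {\rm (A)}
holds on each stratum, and a unique class $[Z_t]\in\bH_r(Z_t)$ is given by
(\ref{cycle}) over $X_0$. The two classes have the same image in $H_r(P;\Q)$
under every continuous map from $X$ to a locally contractible paracompact
Hausdorff space $P$.
\end{theorem}

For instance, $P$ may be a finite dimensional orbifold, or $X$ itself if it is
locally contractible.
\vspace{2mm}

\pf Use sums of perturbations generated by admissible sections. By (P1) and
(P2) there is a full one. Lemma~\ref{rigid} is now available only over $X_0$,
so near each $\tilde z$ we fix the transitions $\phi$ that define the
branches. The set $\Omega$ does not depend on this choice. Indeed, the vectors
$((g\phi)^*s)(y)t$, $g\in\Gamma$, are exactly the vectors at $y$ having the
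same image in $E$ as some value of $st$.

Put $\Omega^0=\Omega\cap(X_0\times V)$. By (P2) and Lemma~\ref{sheaf}, near
$Z$ we have $\dim\Omega\le d$ and $\dim(\Omega\setminus\Omega^0)\le d-2$. By
(\ref{pair}), restriction $\bH_d(U)\to\bH_d(U\cap\Omega^0)$ is bijective for
all open $U$ there. So (\ref{local}), applied to the top strata of the $M_k$,
defines $\mu_z$, and identities between classes of degree $d$ may be checked
at points of $\Omega^0$. At such points Lemma~\ref{rigid} and (P3) give $(*)$
for sufficiently small charts, and show that the germ of $\mu_z$ depends
neither on $z$ nor on the choices. Steps 2--4 now apply, with Sard's theorem
used on each stratum and with $P$ in place of ${\rm Int}\,X$.\eop

\appendix
\section{Appendix:\quad Two results on Borel--Moore homology}

For a locally compact Hausdorff space $Y$, let $\bH_k(Y)$ be the dual of the
compactly supported sheaf cohomology $H^k_c(Y;\Q)$. We use the following
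textbook facts \cite{Br,Iv}.
\begin{description}
\item[(H1)] There are pushforwards by proper maps and restrictions to open
sets, and they commute. For $A$ closed and $U,U'$ open there are natural exact
sequences
\begin{gather}
\bH_{k+1}(Y\setminus A)\to\bH_k(A)\to\bH_k(Y)\to\bH_k(Y\setminus A)
\to\bH_{k-1}(A),\label{pair}\\
\bH_{k+1}(U\cap U')\to\bH_k(U\cup U')\to\bH_k(U)\oplus\bH_k(U')
\to\bH_k(U\cap U').\label{mv}
\end{gather}
For a directed union of open sets, $\bH_k(\bigcup U_i)=\varprojlim\bH_k(U_i)$.
\item[(H2)] A $d$-manifold has $\bH_k=0$ for $k>d$, and has a fundamental
class if it is oriented. For a finite group,
$H^k_c(Y/\Gamma;\Q)=H^k_c(Y;\Q)^\Gamma$.
\item[(H3)] For $A$ closed put $H^m_A(Y)=H^m(Y,Y\setminus A;\Q)$. There is a
cap product $H^m_A(Y)\otimes\bH_k(Y)\to\bH_{k-m}(A)$, given by
$\langle u\cap c,a\rangle=\langle c,a\cup u\rangle$. It is associative, and
compatible with open restriction, with enlarging $A$ and with cross products.
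It satisfies the projection formula $f_*(f^*u\cap c)=u\cap f_*c$ for proper
$f$. In an oriented manifold, the Thom class of a closed cooriented
submanifold caps the fundamental class to that of the submanifold.
\item[(H4)] A section of a sheaf over a compact subset of a Hausdorff space
extends to a neighborhood, and two extensions agree on a smaller one.
\item[(H5)] On a locally contractible paracompact Hausdorff space, singular
and \v Cech cohomology agree, naturally in the coefficient group.
\end{description}
Write $\dim Y\le d$ if $\bH_k(U)=0$ for all open $U\subset Y$ and all $k>d$.
The following lemma is classical; we include the proof.

\begin{lemma}\label{sheaf}
{\rm (i)} The condition $\dim Y\le d$ is local, and passes to locally closed
subspaces and to quotients by finite groups. It holds if $Y$ is a finite union
of locally closed subspaces that satisfy it.\\
{\rm (ii)} If $\dim Y\le d$, then $U\mapsto\bH_d(U)$ is a sheaf on $Y$.
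\end{lemma}

\pf For covers by two open sets, (\ref{mv}) with $k>d$ gives locality, and
with $k=d$ it gives the sheaf axiom. Induction gives finite covers, and
directed unions give all covers. Quotients are handled by (H2).

For closed $A$, (\ref{pair}) shows that $\dim Y\le d$ if and only if both $A$
and $Y\setminus A$ have dimension at most $d$. This settles locally closed
subspaces. For a finite union, write each piece as a difference of two closed
sets, and split $Y$ successively along all these closed sets. Each resulting
part is locally closed in one piece.\eop

\begin{lemma}\label{sing}
Let $f:C\to P$ be continuous, with $C$ compact Hausdorff and $P$ locally
contractible, paracompact and Hausdorff. For $c\in\bH_r(C)$ there is a unique
singular class $f_*c\in H_r(P;\Q)$ with
$\langle f_*c,\alpha\rangle=\langle c,f^*\alpha\rangle$ for all
$\alpha\in H^r(P;\Q)$.
\end{lemma}

\pf Let $L$ be a $\Q$-vector space. \v Cech cohomology of $C$ is a direct
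limit over finite nerves, so $\check H^r(C;L)=\check H^r(C;\Q)\otimes L$. By
(H5) we get a map, natural in $L$,
\[
{\rm Hom}(H_r(P;\Q),L)=H^r(P;L)\xrightarrow{\ f^*\ }
\check H^r(C;\Q)\otimes L\xrightarrow{\ c\otimes1\ }L .
\]
Take $L=H_r(P;\Q)$ and let $f_*c$ be the image of the identity. Naturality for
$\alpha:L\to\Q$ gives the formula, which determines $f_*c$.\eop

\begin{thebibliography}{LiuT}
\bibitem[BL]{BL} E. Becerra and E. Lupercio, Regular bundles on orbifolds: a
short proof of presentability, arXiv:2609.08125.
\bibitem[Br]{Br} G. Bredon, {\it Sheaf Theory}, 2nd ed., Springer, 1997.
\bibitem[Bru]{Bru} R. Brussee, The canonical class and the $C^\infty$
properties of K\"ahler surfaces, {\it New York J. Math.} {\bf 2} (1996),
103--146.
\bibitem[CMS]{CMS} K. Cieliebak, I. Mundet i Riera and D. Salamon, Equivariant
moduli problems, branched manifolds, and the Euler class, {\it Topology}
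{\bf 42} (2003), 641--700.
\bibitem[FO]{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov--Witten
invariant, {\it Topology} {\bf 38} (1999), 933--1048.
\bibitem[Iv]{Iv} B. Iversen, {\it Cohomology of Sheaves}, Springer, 1986.
\bibitem[LiuT]{LiuT} G. Liu and G. Tian, Floer homology and Arnold conjecture,
{\it J. Differential Geom.} {\bf 49} (1998), 1--74.
\bibitem[LT]{LT} G. Lu and G. Tian, Constructing virtual Euler cycles and
classes, arXiv:math/0605290.
\bibitem[Mc1]{Mc1} D. McDuff, Groupoids, branched manifolds and multisections,
arXiv:math/0509664.
\bibitem[Mc2]{Mc2} D. McDuff, Constructing the virtual fundamental class of a
Kuranishi atlas, arXiv:1708.01127.
\bibitem[MS]{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and
Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[MW]{MW} D. McDuff and K. Wehrheim, Polyfold fundamental classes and
globally structured multivalued perturbations, arXiv:2406.15176.
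\bibitem[MP]{MP} I. Moerdijk and D. Pronk, Orbifolds, sheaves and groupoids,
{\it $K$-Theory} {\bf 12} (1997), 3--21.
\bibitem[P1]{P1} J. Pardon, An algebraic approach to virtual fundamental
cycles on moduli spaces of pseudo-holomorphic curves, arXiv:1309.2370.
\bibitem[P2]{P2} J. Pardon, Enough vector bundles on orbispaces,
arXiv:1906.05816.
\bibitem[Si]{Si} B. Siebert, Gromov--Witten invariants of general symplectic
manifolds, arXiv:dg-ga/9608005.
\end{thebibliography}

\end{document}
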